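\documentclass[12pt]{article}
\usepackage{times}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\real}{\mathbb{R}}
\newcommand{\ddb}{\sqrt{-1}\,\partial\overline{\partial}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\HN}{\mathrm{HN}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\sL}{\mathscr{L}}

\title{Sharp bounds on fibered Yang-Mills functionals\\ and the Wess-Zumino-Witten equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

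\noindent\textbf{Abstract.}
We settle Finski's conjecture on the infima of the fibered Yang-Mills functionals of a polarized family, previously established for the $L^1$-norm. The conjecture is true for every $L^p$-norm with $p<\infty$. In fact, the Harder-Narasimhan measure computes the infimum of every convex functional of the horizontal mean curvature. The minimizing sequence comes from a parabolic flow, which also yields such a measure for transcendental classes.

For $p=\infty$ the conjecture is false. Seiberg-Witten theory shows that a semistable Kodaira fibration can have no uniformly approximate solutions to the Wess-Zumino-Witten equation. We prove that the conjectured value becomes correct, for all families, once the forms are allowed to degenerate along the fibers.

\tableofcontents

\section{Introduction}

Let $\pi:X\to B$ be a holomorphic submersion of compact connected K\"ahler manifolds, with base of dimension $m\geq1$ and fibers $X_y$, $y\in B$, of dimension $n\geq1$. Let $\omega_B$ be a K\"ahler form on $B$; its pull-back to $X$ is denoted by the same letter. Fix a class $[\alpha]\in H^{1,1}(X,\real)$ for which the set $\cK$ of smooth closed relatively K\"ahler forms in $[\alpha]$ is not empty. Each $\omega\in\cK$ determines a function $c(\omega)$, its \emph{horizontal mean curvature}, and a probability measure $dv_\omega$ on $X$, by
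\begin{equation}\label{eq_c}
\omega^{n+1}\wedge\omega_B^{m-1}=(n+1)\,c(\omega)\,\omega^n\wedge\omega_B^m,
\qquad
dv_\omega=\frac{\omega^n\wedge\omega_B^m}{\int_X[\alpha]^n[\omega_B]^m}.
\end{equation}
The form $\beta=\omega-t\omega_B$ solves the Wess-Zumino-Witten equation $\beta^{n+1}\wedge\omega_B^{m-1}=0$ exactly when $c(\omega)=t$. On the projectivization of a vector bundle, this is a form of the Hermite-Einstein equation, see \cite{FLW}. Two questions guide this paper.

\medskip
\noindent A) How small can $c(\omega)-t$ be made in $L^p(dv_\omega)$, for finite $p$?

\medskip
\noindent B) How small can it be made in the uniform norm?

\medskip
The expected answers are algebraic. Suppose that $[\alpha]=c_1(L)$ for a relatively ample line bundle $L$. We normalize slopes of sheaves on $B$ by $\mu=\deg/({\rm rk}\cdot\int_B\omega_B^m)$, and write $\mu_1^k\leq\dots\leq\mu_{N_k}^k$ for the Harder-Narasimhan slopes of $E_k:=R^0\pi_*L^{\otimes k}$, repeated according to rank. By Chen \cite{ChenHN} and Finski \cite[Theorem 1.5]{FinII}, the measures $N_k^{-1}\sum_j\delta[\mu_j^k/k]$ converge weakly to a compactly supported probability measure $\eta^{HN}$, and the limits $\eta^{HN}_{\min}:=\lim\mu_1^k/k$ and $\eta^{HN}_{\max}:=\lim\mu_{N_k}^k/k$ exist and are finite. According to \cite[Theorems 1.5, 1.7]{FinII}, every $\omega\in\cK$ satisfies
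\begin{gather}
\min c(\omega)\leq\eta^{HN}_{\min}\leq\min\supp\eta^{HN},
\qquad
\max\supp\eta^{HN}=\eta^{HN}_{\max}\leq\max c(\omega),\label{eq_known1}\\
\int_X|c(\omega)-t|^p\,dv_\omega\geq\int_\real|x-t|^p\,d\eta^{HN}(x),\qquad t\in\real,\quad 1\leq p<\infty.\label{eq_known2}
\end{gather}
The same paper predicts that these bounds cannot be improved.

\medskip
\noindent\textbf{Conjecture} (Finski \cite{FinII}). \emph{For all $t\in\real$ and $1\leq p<\infty$,}
\begin{align}
\inf_{\omega\in\cK}\int_X|c(\omega)-t|^p\,dv_\omega&=\int_\real|x-t|^p\,d\eta^{HN}(x),\label{eq_conj_p}\\
\inf_{\omega\in\cK}\max_X|c(\omega)-t|&=\max\big\{|\eta^{HN}_{\min}-t|,|\eta^{HN}_{\max}-t|\big\}.\label{eq_conj_inf}
\end{align}

The main theorem of \cite{FinWZW}, Theorem 1.1 there, is the case $p=1$ of \eqref{eq_conj_p}. Our first result answers Question A). It needs no integrality assumption.

\begin{thm}\label{thm_main}
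There is a unique compactly supported probability measure $\eta=\eta([\alpha],\omega_B)$ on $\real$ such that, for every convex function $\Phi:\real\to\real$,
\begin{equation}\label{eq_main}
\inf_{\omega\in\cK}\int_X\Phi(c(\omega))\,dv_\omega=\int_\real\Phi\,d\eta.
\end{equation}
There is one sequence $\omega_j\in\cK$ which is minimizing for all convex $\Phi$ of polynomial growth. If $[\alpha]=c_1(L)$, then $\eta=\eta^{HN}$. In particular, \eqref{eq_conj_p} holds for all $1\leq p<\infty$.
\end{thm}

\begin{rem}
a) The forms $\omega_j$ are obtained from a geometric flow, as asked in \cite[Remark 1.8]{FinWZW}.

b) The case $p=1$ of \eqref{eq_conj_p} is used only to identify $\eta$ with $\eta^{HN}$. For transcendental classes we do not give an algebraic formula for $\eta$.
\end{rem}

The second main result of \cite{FinWZW} can be strengthened in the same way. Let $\omega=c_1(L,h^L)\in\cK$. For generic $y\in B$, equip $E_{k,y}$ with the $L^2$-product defined by $h^L$ and $\omega^n/n!$. Take an orthonormal basis $s_1,\dots,s_{N_k}$ adapted to the Harder-Narasimhan filtration, with $s_j$ of slope $\mu_j^k$, and put $\HN_k(\omega):=\sum_j\mu_j^k|s_j|^2$ on $X_y$. By \cite[Corollary 2.5]{FinWZW}, the functions $k^{-n-1}\HN_k(\omega)$ are uniformly bounded and converge almost everywhere to a function $\HN(\omega)$, the \emph{Harder-Narasimhan potential}, whose law under $dv_\omega$ is $\eta^{HN}$. The equation $c(\omega)=\HN(\omega)$ is solved approximately in $L^1$ in \cite[Theorem 1.7]{FinWZW}.

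\begin{thm}\label{thm_hn}
If $[\alpha]=c_1(L)$, then every $\omega\in\cK$ satisfies
\begin{equation}\label{eq_hn}
\int_X|c(\omega)-\HN(\omega)|^2\,dv_\omega\leq\int_Xc(\omega)^2\,dv_\omega-\int_\real x^2\,d\eta^{HN}(x).
\end{equation}
For the sequence of Theorem \ref{thm_main}, $\int_X|c(\omega_j)-\HN(\omega_j)|^p\,dv_{\omega_j}\to0$ for all $1\leq p<\infty$.
\end{thm}

We turn to Question B), where the conjecture fails.

\begin{thm}\label{thm_counter}
There are a holomorphic submersion $\pi:X\to B$ from a projective surface to a curve, a K\"ahler form $\omega_B$ and a relatively ample line bundle $L$ such that $\eta^{HN}_{\min}=\eta^{HN}_{\max}=0$, while for every $t\in\real$,
\begin{equation}\label{eq_counter}
\inf_{\omega\in\cK}\max_X|c(\omega)-t|=\max\{|t|,|1-t|\}.
\end{equation}
In particular, \eqref{eq_conj_inf} is false.
\end{thm}

\begin{rem}
The direct images in this example are asymptotically semistable, and yet no sequence in $\cK$ has $c(\omega)$ converging uniformly to a constant. So the converse of \cite[Theorem 1.1]{FinII}, also conjectured there, fails. The exact analogue of the approximate Kobayashi-Hitchin correspondence is thus true in all $L^p$, $p<\infty$, and false in $L^\infty$.
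\end{rem}

The obstruction comes from insisting that the forms be smooth and strictly positive on the fibers. Fix $\omega_0\in\cK$. By a \emph{degenerate form} we mean $\omega=\omega_0+\ddb u$, where $u\in W^{2,p}(X)$ for all $p<\infty$ and $\omega$ is semipositive along the fibers almost everywhere. The bounds $a\leq c(\omega)\leq b$ are then understood as
\begin{equation}\label{eq_weak}
a\,\omega^n\wedge\omega_B^m\leq\frac{\omega^{n+1}\wedge\omega_B^{m-1}}{n+1}\leq b\,\omega^n\wedge\omega_B^m\qquad\text{almost everywhere.}
\end{equation}
Put $\eta_-:=\min\supp\eta$ and $\eta_+:=\max\supp\eta$.

\begin{thm}\label{thm_deg}
a) If a degenerate form satisfies \eqref{eq_weak}, then $a\leq\eta_-$ and $b\geq\eta_+$. Conversely, whenever $a<\eta_-$ and $b>\eta_+$, some degenerate form satisfies \eqref{eq_weak}.

b) For any $\delta>0$ there is a smooth form $\omega\in\cK$ such that, everywhere on $X$,
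\[
c(\omega)\geq\eta_--\delta,\qquad (c(\omega)-\eta_+-\delta)\,dv_\omega\leq\delta\,dv_{\omega_0}.
\]

c) If $[\alpha]=c_1(L)$, then $\eta_-=\eta^{HN}_{\min}$ and $\eta_+=\eta^{HN}_{\max}$. Hence \eqref{eq_conj_inf} holds when the infimum is taken over degenerate forms.
\end{thm}

\begin{rem}
a) For $\dim B=1$, the equality $\eta^{HN}_{\min}=\min\supp\eta^{HN}$ is \cite[Proposition 6.1]{FinI}. The identity $\sup_{\cK}\min c(\omega)=\eta^{HN}_{\min}$ is \cite[Theorem 1.10]{FinII}.

b) We do not compute the infimum in \eqref{eq_conj_inf} over smooth forms for a general family.
\end{rem}

Let us describe the method and its sources. The natural flow $\dot\phi=c(\omega_0+\ddb\phi)$, considered by Wan \cite{Wan}, is degenerate parabolic. We add to it a small multiple of the fiberwise $J$-flow of Donaldson \cite{Don} and Chen \cite{ChenJ}. This choice keeps all convex functionals of the speed monotone, as they are for the Yang-Mills flow, cf. \cite{AB}. The main technical point is a Laplacian estimate which does not depend on the small parameter. Its vertical part follows the classical estimate for the $J$-flow, cf. \cite{Wei}. Its horizontal part needs a separate argument, since for $m\geq2$ the equation gives no lower bound on the full form.

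Differentiating the flow with respect to its initial value then shows that the limiting law of the speed is the same for all initial values. This replaces the quantization used in \cite{FinWZW}. Flows have been used to prove the sharpness of lower bounds for other functionals, for instance in \cite{DS}, \cite{Xia}. The different question of bounding from below the energy whose critical points solve the Wess-Zumino-Witten equation is studied by Zhang \cite{Zhang}.

For Theorem \ref{thm_counter}, we observe that an upper bound on $c(\omega)$ produces a symplectic form on $X$ with the opposite orientation. A doubly fibered Kodaira surface has two families of such forms, which LeBrun \cite{LeB} used to obtain inequivalent symplectic structures. We compare them through Taubes's inequality \cite{T2}.

In Section \ref{sect_flow} we introduce the flow and prove Theorem \ref{thm_main}, granting the estimates of Section \ref{sect_est}. Theorems \ref{thm_hn}, \ref{thm_deg} and \ref{thm_counter} are proved in Sections \ref{sect_hn}, \ref{sect_deg} and \ref{sect_kod}.

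\medskip
\noindent\textbf{Notations.}
For $\beta=\sqrt{-1}\,\beta_{I\bar J}\,dx^I\wedge d\bar x^J$ and vectors $U,W$ of type $(1,0)$, we write $\beta(U,\bar W)=\beta_{I\bar J}U^I\overline{W^J}$. Indices $i,j$ are vertical, indices $a,b,d$ refer to the base, and capital indices are arbitrary. We put $\omega_\phi:=\omega_0+\ddb\phi$; every element of $\cK$ has this form. The restrictions of $\omega_0$ and of $\omega$ to the vertical tangent bundle $T^VX$ are denoted by $\chi$ and $g$. We set
\[
\gamma:=m\,\omega_B,\qquad \Delta_gu:=g^{i\bar j}u_{i\bar j},\qquad \langle\partial u,\partial w\rangle_g:=\re(g^{i\bar j}u_iw_{\bar j}).
\]
Let $h$ be the Hermitian metric on $X$ which is the orthogonal sum of $\chi$ on $T^VX$ and $\gamma$ on the $\omega_0$-orthogonal complement of $T^VX$, and let $\Delta_h:=\tr_h\ddb$. Finally, $x_\pm:=\max\{\pm x,0\}$.

\section{A minimizing flow for the fibered Yang-Mills functionals}\label{sect_flow}

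This section proves Theorem \ref{thm_main}, assuming an existence theorem which is established in the next one. For $0<\epsilon\leq1$ we put
\[
F_\epsilon(\omega):=c(\omega)-\epsilon\tr_g\chi.
\]
At a point $x\in X$, this is defined for any Hermitian form $\omega$ which is positive on $T^V_xX$.

Choose a $\gamma$-orthonormal basis of $T_{\pi(x)}B$ and a $\chi$-orthonormal basis $e_1,\dots,e_n$ of $T_x^VX$. By \eqref{eq_c}, $c(\omega)$ is the $\gamma$-trace of the restriction of $\omega$ to the $\omega$-orthogonal complement of $T^VX$. Completing squares gives
\begin{equation}\label{eq_min}
\begin{aligned}
c(\omega)&=\min\sum_{a=1}^m\omega(W_a,\bar W_a),\\
F_\epsilon(\omega)&=\min\Big\{\sum_{\nu=1}^{m+n}\omega(W_\nu,\bar W_\nu)-2\sqrt\epsilon\,\re\sum_{i=1}^n\chi(W_{m+i},\bar e_i)\Big\},
\end{aligned}
\end{equation}
where $W_1,\dots,W_m$ run over the lifts of the chosen basis of $T_{\pi(x)}B$, and $W_{m+1},\dots,W_{m+n}$ over the vertical vectors. Denote the minimizer by $V_1,\dots,V_{m+n}$. The $V_a$ are the $\omega$-horizontal lifts. If the $e_i$ diagonalize $g$, with eigenvalues $g_i$, then $V_{m+i}=\sqrt\epsilon\,g_i^{-1}e_i$. In particular, the $V_\nu$ form a basis of $T_xX$.

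By \eqref{eq_min}, $F_\epsilon$ is nondecreasing and concave. Minimizing over vertical corrections of the $V_\nu$, we find for a Hermitian form $\beta$ that
\begin{equation}\label{eq_taylor}
F_\epsilon(\omega+s\beta)=F_\epsilon(\omega)+s\sum_\nu\beta(V_\nu,\bar V_\nu)-s^2\sum_\nu|\beta(V_\nu,\bar\bullet)|_g^2+O(s^3).
\end{equation}
Here $\bullet$ is a vertical argument and $|\cdot|_g$ is the dual norm. So the linearization of $\phi\mapsto F_\epsilon(\omega_\phi)$ is the elliptic operator
\[
\sL u:=\sum_\nu(\ddb u)(V_\nu,\bar V_\nu).
\]
For $0\leq\lambda\leq1$ and $\omega_\psi\in\cK$, consider the flow in the time variable $\tau$,
\begin{equation}\label{eq_flow}
\dot\phi=F_\epsilon(\omega_\phi)-\lambda\phi,\qquad\phi_0=\psi.
\end{equation}
The case $\lambda>0$ is needed only in Section \ref{sect_deg}.

\begin{thm}\label{thm_flow}
The flow \eqref{eq_flow} has a unique smooth solution, with $\omega_{\phi_\tau}\in\cK$, for all $\tau\geq0$. It satisfies $|\dot\phi_\tau|\leq e^{-\lambda\tau}\max|\dot\phi_0|$. There is a constant $C$, independent of $\epsilon,\lambda,\tau$, such that
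\begin{equation}\label{eq_est1}
|F_\epsilon(\omega_\phi)|\leq C,\qquad g\leq e^{C(1+\tau)}\chi,\qquad\Delta_h\phi\geq-C.
\end{equation}
For each $T>0$ there is a constant $C_T$, independent of $\epsilon,\lambda$, such that
\begin{equation}\label{eq_est2}
|c(\omega_\phi)|+|\Delta_h\phi|\leq C_T\qquad\text{on }X\times[0,T].
\end{equation}
\end{thm}

Our choice of regularization is explained by the following formula. For $\omega\in\cK$ and real functions $u,w$, put
\[
\cE(u,w):=\int_X\re\sum_\nu(V_\nu u)\overline{(V_\nu w)}\,dv_\omega.
\]
This is a nonnegative symmetric bilinear form.

\begin{lem}\label{lem_ibp}
With $f:=F_\epsilon(\omega)$, we have
\[
\int_Xw\,\sL u\,dv_\omega=-\cE(u,w)+\int_Xw\,\langle\partial u,\partial f\rangle_g\,dv_\omega.
\]
\end{lem}

\begin{proof}
Consider the closed form
\[
\Xi:=\omega^n\wedge\omega_B^{m-1}-\epsilon\,n(n-1)\,\omega_0\wedge\omega^{n-2}\wedge\omega_B^m,
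\]
where the second term is absent for $n=1$. Let $\beta$ be a real $(1,1)$-form. Splitting $\omega$ into its vertical and horizontal parts, we get
\begin{align*}
\beta\wedge\omega^n\wedge\omega_B^{m-1}&=\Big(\sum_a\beta(V_a,\bar V_a)+c(\omega)\tr_g\beta\Big)\,\omega^n\wedge\omega_B^m,\\
n(n-1)\,\beta\wedge\omega_0\wedge\omega^{n-2}\wedge\omega_B^m&=\Big(\tr_g\chi\,\tr_g\beta-\sum_ig_i^{-2}\beta(e_i,\bar e_i)\Big)\,\omega^n\wedge\omega_B^m.
\end{align*}
Hence $\beta\wedge\Xi=(\sum_\nu\beta(V_\nu,\bar V_\nu)+f\tr_g\beta)\,\omega^n\wedge\omega_B^m$. Stokes' theorem for $w\,\ddb u\wedge\Xi$ gives
\[
\int_Xw\,(\sL u+f\Delta_gu)\,dv_\omega=-\cE(u,w)-\int_Xf\,\langle\partial u,\partial w\rangle_g\,dv_\omega.
\]
Integration by parts along the fibers gives $\int wf\Delta_gu\,dv_\omega=-\int\langle\partial u,\partial(wf)\rangle_g\,dv_\omega$. Subtracting this from the previous identity proves the lemma.
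\end{proof}

If the potential of $\omega$ varies with velocity $u$, then $f$ varies by $\sL u$ and $dv_\omega$ by $\Delta_gu\,dv_\omega$. By Lemma \ref{lem_ibp} and a fiberwise integration by parts, for smooth $\Phi$ the variation of $\int\Phi(f)\,dv_\omega$ is
\begin{equation}\label{eq_var}
\int_X\big(\Phi'(f)\,\sL u+\Phi(f)\,\Delta_gu\big)\,dv_\omega=-\cE(u,\Phi'(f)).
\end{equation}
From now on in this section, $\lambda=0$, so that $\dot\phi=f$. Taking $u=f$ in \eqref{eq_var}, we see that $\int\Phi(f)\,dv_\omega$ is nonincreasing along the flow when $\Phi$ is smooth and convex. By approximation this holds for all convex $\Phi$.

If $u$ solves $\dot u=\sL u$ along the flow, the same computation gives
\[
\frac d{d\tau}\int_Xu^2\,dv_\omega=\int_X\big(2u\,\sL u+u^2\Delta_gf\big)\,dv_\omega=-2\,\cE(u,u),
\]
and therefore
\begin{equation}\label{eq_diss}
\int_0^\infty\cE(u,u)\,d\tau\leq\frac12\max|u_0|^2.
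\end{equation}

Let $\omega_{T,\epsilon}$ be the form at time $T$ of the flow with $\psi=0$, and let $f_{T,\epsilon}:=F_\epsilon(\omega_{T,\epsilon})$. The next statement compares it with an arbitrary competitor.

\begin{prop}\label{prop_comp}
Let $\Phi$ be smooth and convex, and let $\omega_\psi\in\cK$. There is a constant $C(\Phi,\psi)$ such that for all $T>0$ and $0<\epsilon\leq1$,
\[
\int_X\Phi(f_{T,\epsilon})\,dv_{\omega_{T,\epsilon}}\leq\int_X\Phi(F_\epsilon(\omega_\psi))\,dv_{\omega_\psi}+\frac{C(\Phi,\psi)}T.
\]
\end{prop}

\begin{proof}
For $s\in[0,1]$, let $\phi^s$ be the flow starting from $s\psi$. The linearized equation is strictly parabolic, so $\phi^s$ is smooth in $s$ by the implicit function theorem. Both $f=\dot\phi^s$ and $u=\partial_s\phi^s$ solve the linearized equation, and $u_0=\psi$. Moreover $|f|\leq A$, where $A:=\sup_{s,\epsilon}\max|F_\epsilon(\omega_{s\psi})|<\infty$.

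Put $I_s(\tau):=\int\Phi(f)\,dv_{\omega_{\phi^s_\tau}}$. By \eqref{eq_var} and the Cauchy-Schwarz inequality,
\[
|\partial_sI_s(\tau)|\leq\max_{[-A,A]}\Phi''\cdot\cE(u,u)^{1/2}\,\cE(f,f)^{1/2}.
\]
We integrate in $\tau$ and $s$ and apply \eqref{eq_diss} to $u$ and to $f$. This gives
\[
\int_0^\infty|I_1(\tau)-I_0(\tau)|\,d\tau\leq\frac A2\,\max|\psi|\max_{[-A,A]}\Phi''=:C(\Phi,\psi).
\]
Both $I_0$ and $I_1$ are nonincreasing, so $TI_0(T)\leq\int_0^TI_0\,d\tau\leq TI_1(0)+C(\Phi,\psi)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
The difference $c(\omega)-F_\epsilon(\omega)=\epsilon\tr_g\chi$ is nonnegative, and its $dv_\omega$-integral is $n\epsilon$, because $g$ and $\chi$ are cohomologous on each fiber. For fixed $T$, the functions $c(\omega_{T,\epsilon})$ and $f_{T,\epsilon}$ are bounded independently of $\epsilon$, by Theorem \ref{thm_flow}. So for every continuous $\Phi$,
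\begin{equation}\label{eq_cf}
\lim_{\epsilon\to0}\int_X\big|\Phi(c(\omega_{T,\epsilon}))-\Phi(f_{T,\epsilon})\big|\,dv_{\omega_{T,\epsilon}}=0.
\end{equation}

The laws of the $f_{T,\epsilon}$ under $dv_{\omega_{T,\epsilon}}$ are supported in one compact interval, by \eqref{eq_est1}. Let $\eta_T$ be any weak cluster point of these laws as $\epsilon\to0$. Denote the infimum in \eqref{eq_main} by $J(\Phi)$. For smooth convex $\Phi$ and any $\omega_\psi\in\cK$, Proposition \ref{prop_comp} and \eqref{eq_cf} give
\[
J(\Phi)\leq\int_\real\Phi\,d\eta_T\leq\int_X\Phi(c(\omega_\psi))\,dv_{\omega_\psi}+\frac{C(\Phi,\psi)}T.
\]
Thus any weak cluster point $\eta$ of measures $\eta_T$, $T\to\infty$, satisfies \eqref{eq_main} for smooth convex $\Phi$. Every polynomial is a difference of two such functions, so this property determines $\eta$. Since all cluster points coincide, for every continuous $\Phi$ we have
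\begin{equation}\label{eq_conv}
\lim_{T\to\infty}\limsup_{\epsilon\to0}\Big|\int_X\Phi(f_{T,\epsilon})\,dv_{\omega_{T,\epsilon}}-\int_\real\Phi\,d\eta\Big|=0.
\end{equation}
By \eqref{eq_cf}, the same holds with $c(\omega_{T,\epsilon})$ in place of $f_{T,\epsilon}$.

Now let $\Phi$ be any convex function. The last statement gives $J(\Phi)\leq\int\Phi\,d\eta$. For each fixed $\omega$, the inequality $\int\Phi(c(\omega))\,dv_\omega\geq\int\Phi\,d\eta$ follows from the smooth case by mollifying $\Phi$. This proves \eqref{eq_main}.

Choose $\omega_j=\omega_{T_j,\epsilon_j}$ so that the first $j$ moments of $c(\omega_j)$ are within $1/j$ of those of $\eta$. As $\eta$ has compact support, the laws of $c(\omega_j)$ converge weakly to $\eta$. Their moments are bounded, so $\int\Phi(c(\omega_j))\,dv_{\omega_j}\to\int\Phi\,d\eta$ for all continuous $\Phi$ of polynomial growth.

Finally, let $[\alpha]=c_1(L)$. By \eqref{eq_main} and the case $p=1$ of \eqref{eq_conj_p}, proved in \cite[Theorem 1.1]{FinWZW}, we have $\int|x-t|\,d\eta=\int|x-t|\,d\eta^{HN}$ for all $t$. Differentiating twice in $t$, in the sense of distributions, gives $\eta=\eta^{HN}$.
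\end{proof}

\section{A priori estimates along the flow}\label{sect_est}

We now prove Theorem \ref{thm_flow}. The equation is strictly parabolic, so it has a unique smooth solution on a maximal interval $[0,T^*[$. Write $\omega=\omega_\phi$, $f=F_\epsilon(\omega)$ and $\Box=\partial_\tau-\sL$. Until the last step, constants do not depend on $\epsilon$ or $\lambda$.

Differentiating \eqref{eq_flow} gives $\Box\dot\phi=-\lambda\dot\phi$. The maximum principle yields $|\dot\phi_\tau|\leq e^{-\lambda\tau}\max|\dot\phi_0|$, and integration in time gives
\begin{equation}\label{eq_c0}
|\phi|\leq C(1+\tau),\qquad|\lambda\phi|\leq C,\qquad|f|\leq C.
\end{equation}

Put $\cT:=\sum_\nu|V_\nu|_h^2\geq1$. Since $\cT\geq\epsilon\sum g_i^{-2}$, we have $\epsilon\tr_g\chi\leq\cT/4+n$. Also
\[
\sum_\nu\omega(V_\nu,\bar V_\nu)=f+2\epsilon\tr_g\chi,\qquad\sum_\nu\omega_0(V_\nu,\bar V_\nu)=c(\omega_0)+\cT-m.
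\]
The difference of these two sums is $\sL\phi$, so $\Box\phi\geq\cT/2-C$. For suitable constants $C',C''$, the function $\varrho:=\phi+C'\tau+C''$ therefore satisfies
\begin{equation}\label{eq_barrier}
\Box\varrho\geq\cT/2,\qquad1\leq\varrho\leq C(1+\tau).
\end{equation}

We compute at a point $x_0$, in holomorphic coordinates $(z^i,y^a)$ centered at $x_0$ with $\pi(z,y)=y$. We take $y$ to be normal coordinates for $\gamma$. A linear change of $z$, followed by a quadratic one, both involving $y$, achieves
\[
(\omega_0)_{i\bar j}=\delta_{ij},\qquad(\omega_0)_{a\bar j}=0,\qquad\partial_K(\omega_0)_{I\bar j}=0\qquad\text{at }x_0.
\]
Indeed, the cubic terms $2\re\sum_j\bar z^jp^j(z,y)$ of a local potential of $\omega_0$, with $p^j$ holomorphic quadratic polynomials, are absorbed by replacing $z^j$ with $z^j+p^j$. After a unitary change of $z$, $g$ is diagonal at $x_0$. The derivatives of the fixed data in these coordinates are bounded uniformly in $x_0$.

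The $\omega_0$-horizontal lift of $\partial/\partial y^a$ is $\partial_a+\Gamma_a^i\partial_i$, with $\Gamma_a^i=-\chi^{i\bar j}(\omega_0)_{a\bar j}$. At $x_0$, all first derivatives of $\gamma$ and $\chi$ vanish, $\Gamma=0$, and $\partial_K\Gamma=0$. Write
\[
V_a=\partial_a+Y_a,\qquad V_{m+i}=Y_{m+i},
\]
with all $Y_\nu$ vertical.

Let $\Omega$ be a local potential of $\omega$. A vector placed as an index of $\Omega$ means contraction of the coordinate derivatives of $\Omega$ with that vector at $x_0$. For a coordinate vector $Z$, set
\[
\cG(Z):=\sum_\nu\big(|\Omega_{ZV_\nu\bar\bullet}|_g^2+|\Omega_{\bar ZV_\nu\bar\bullet}|_g^2\big),
\qquad\cG_V:=\sum_i\cG(\partial_i),\qquad\cG_H:=\sum_a\cG(\partial_a).
\]
We apply \eqref{eq_taylor} in the two real directions spanned by $Z$. As the first derivatives of $\gamma$ and $\chi$ vanish, we obtain at $x_0$
\begin{equation}\label{eq_second}
f_{Z\bar Z}=\sL\Omega_{Z\bar Z}-\cG(Z)+(\gamma^{a\bar b})_{Z\bar Z}\,\omega(V_a,\bar V_b)-\epsilon\,g^{i\bar j}(\chi_{i\bar j})_{Z\bar Z}.
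\end{equation}
The last term is $O(\cT)$. The one before it vanishes for vertical $Z$.

\begin{lem}\label{lem_vert}
The function $S:=\tr_\chi g$ satisfies
\begin{equation}\label{eq_S}
\Box S\leq-\cG_V+C(1+S)\cT,\qquad S\leq e^{C(1+\tau)}.
\end{equation}
\end{lem}

\begin{proof}
At $x_0$ we have $\sL S=\sum_i\sL\Omega_{i\bar i}+O(S\cT)$ and $\dot S=\sum_if_{i\bar i}-\lambda(S-n)$. Together with \eqref{eq_second}, this gives the first inequality. By the Cauchy-Schwarz inequality,
\[
\sum_\nu|V_\nu S|^2=\sum_\nu\Big|\sum_i\Omega_{iV_\nu\bar i}\Big|^2\leq S\sum_{\nu,i}g_i^{-1}|\Omega_{iV_\nu\bar i}|^2\leq S\,\cG_V.
\]
Hence $\Box\log(1+S)\leq C_1\cT$ for some $C_1$. By \eqref{eq_barrier}, $\Box(\log(1+S)-2C_1\varrho)\leq0$, and the maximum principle gives the second inequality.
\end{proof}

Next let $P$ be the $\gamma$-trace of $\omega$ on the $\omega_0$-horizontal space:
\begin{equation}\label{eq_Pdef}
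P=\gamma^{a\bar b}\big(\Omega_{a\bar b}+\Gamma_a^i\Omega_{i\bar b}+\overline{\Gamma_b^j}\Omega_{a\bar j}+\Gamma_a^i\overline{\Gamma_b^j}\Omega_{i\bar j}\big).
\end{equation}
Since $\partial_a=V_a-Y_a$ and $V_a$ is $\omega$-orthogonal to the fibers, at $x_0$ we have
\begin{equation}\label{eq_P}
P=c(\omega)+\sum_a|Y_a|_g^2=f+\sum_\nu|Y_\nu|_g^2.
\end{equation}
In particular $P\geq c(\omega)\geq f\geq-C$.

\begin{lem}\label{lem_hor}
For each $T>0$, we have $P\leq C_T$ at all times $\tau\leq T$, $\tau<T^*$.
\end{lem}

\begin{proof}
In this proof constants may depend on $T$, so $g\leq C\chi$ by Lemma \ref{lem_vert}. By \eqref{eq_P} we can add a constant to $P$ to get a function $\tilde P\geq1+\sum_\nu|Y_\nu|_g^2$.

Put $\kappa^{a\bar b}:=\sum_d(\gamma^{a\bar b})_{d\bar d}$, which is also $\sL\gamma^{a\bar b}$ at $x_0$. From \eqref{eq_second} and the lower bound on $P$,
\[
\dot P=\sum_af_{a\bar a}-\lambda\big(P-c(\omega_0)\big)\leq\sum_a\sL\Omega_{a\bar a}-\cG_H+\kappa^{a\bar b}\omega(V_a,\bar V_b)+C\cT.
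\]
Now apply $\sL$ to \eqref{eq_Pdef}. The last term there contributes a nonnegative quantity. Using $\Gamma=0$ and $\partial_K\Gamma=0$, we get
\[
\sL P\geq\sum_a\sL\Omega_{a\bar a}+\kappa^{a\bar b}\Omega_{a\bar b}+2\re\sum_{a,i}\Big((\sL\Gamma_a^i)\,\Omega_{i\bar a}+\sum_\nu(\bar V_\nu\Gamma_a^i)\,\Omega_{V_\nu i\bar a}\Big).
\]
The two terms containing $\kappa$ nearly cancel, because $\Omega_{a\bar b}-\omega(V_a,\bar V_b)=g(Y_a,\bar Y_b)=O(\cT)$. Also $|\Omega_{i\bar a}|=|g(\partial_i,\bar Y_a)|\leq C\tilde P^{1/2}$. Therefore
\begin{equation}\label{eq_boxP}
\Box\tilde P\leq-\cG_H+C\cT\tilde P^{1/2}+C\cT^{1/2}\max_{\nu,i,a}|\Omega_{V_\nu i\bar a}|.
\end{equation}

To bound the third derivatives, write $V_\nu=Z_\nu+Y_\nu$, where $Z_\nu$ is $\partial/\partial y^\nu$ for $\nu\leq m$ and is zero otherwise. Using $\partial_a=V_a-Y_a$ and the symmetry of derivatives, we find
\[
\Omega_{V_\nu i\bar a}=\overline{\Omega_{\bar Z_\nu V_a\bar i}}+\overline{\Omega_{\bar iV_a\bar Y_\nu}}-\Omega_{iV_\nu\bar Y_a}.
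\]
The first term is bounded by $|\partial_i|_g\,\cG_H^{1/2}$, the second by $|Y_\nu|_g\,\cG_V^{1/2}$, and the third by $|Y_a|_g\,\cG_V^{1/2}$. Thus
\[
|\Omega_{V_\nu i\bar a}|\leq C\cG_H^{1/2}+2(\tilde P\cG_V)^{1/2}.
\]
We insert this in \eqref{eq_boxP} and use Young's inequality, together with $\tilde P^{1/2}\leq N+\tilde P/N$. For any $N\geq1$ we get $\Box\tilde P\leq N\cG_V+C\cT(N+\tilde P/N)$. By \eqref{eq_S}, the function $Q:=\tilde P+NS$ then satisfies
\begin{equation}\label{eq_Q}
\Box Q\leq C_2\cT(N+Q/N),
\end{equation}
with $C_2\geq1$ independent of $N$.

By \eqref{eq_barrier}, $1\leq\varrho\leq M$ up to time $T$, for some constant $M$. Take $N:=4C_2M$. Suppose that the maximum of $Q/\varrho$ on $X\times[0,T']$, with $T'\leq T$ and $T'<T^*$, is attained at a positive time. At that point
\[
\Box Q\geq\frac Q\varrho\,\Box\varrho\geq\frac{Q\cT}{2M}.
\]
Comparing with \eqref{eq_Q} gives $Q\leq4MC_2N$ there. Hence $Q/\varrho$, and so $P$, is bounded.
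\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_flow}]
We have $\Delta_h\phi=S-n+P-c(\omega_0)$. So \eqref{eq_est1} and \eqref{eq_est2} follow, for $\tau<T^*$, from \eqref{eq_c0}, \eqref{eq_P} and the two lemmas. It remains to show that $T^*=\infty$.

Suppose that $T^*<\infty$, and fix $\epsilon$. By \eqref{eq_P}, both $\epsilon\tr_g\chi=c(\omega)-f$ and $\sum_a|Y_a|_g^2$ are bounded. Together with Lemma \ref{lem_vert}, this shows that $g$ is uniformly equivalent to $\chi$ and that the $Y_a$ are bounded. So the minimizers in \eqref{eq_min} stay in a compact family of bases of $TX$.

Restricting the minimum in \eqref{eq_min} to such a family, we see that in each chart $\phi$ solves an equation
\[
\dot\phi=\min_\sigma\big(a_\sigma^{I\bar J}(x)\,\phi_{I\bar J}+k_\sigma(x)\big)-\lambda\phi.
\]
Here the matrices $a_\sigma$ are uniformly positive definite, and $a_\sigma,k_\sigma$ are smooth in $x$ uniformly in $\sigma$. In real coordinates this is a uniformly parabolic Bellman equation. For such equations the Evans-Krylov theorem \cite{Kry} bounds the interior $C^{2+\vartheta,1+\vartheta/2}$-norm of a solution, for some $\vartheta>0$, in terms of its uniform norm. Differentiating \eqref{eq_flow} and applying Schauder estimates, we bound all derivatives of $\phi$ up to time $T^*$. The solution then extends beyond $T^*$, which is a contradiction.
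\end{proof}

\section{Approximate solutions and Harder-Narasimhan potentials}\label{sect_hn}

Here we prove Theorem \ref{thm_hn}, by passing to the semiclassical limit in the Chern-Weil formula.

\begin{proof}[Proof of Theorem \ref{thm_hn}]
Let $R_k$ be the curvature of the $L^2$-metric on $E_k$, and define $K_k$ by $\frac{\sqrt{-1}}{2\pi}R_k\wedge\omega_B^{m-1}=K_k\,\omega_B^m$. The theorem of Ma-Zhang \cite[Theorem 0.4]{MZ}, in the form of \cite[Theorem 4.3]{FinWZW}, gives
\begin{equation}\label{eq_mz}
K_k=k\,T_k(c(\omega))+O(1)
\end{equation}
in operator norm, uniformly on $B$. Here $T_k(u)$ is the fiberwise Toeplitz operator: multiplication by $u$ followed by orthogonal projection to $E_k$.

Let $E_k=\mathcal F_1\supset\dots\supset\mathcal F_q$ be the Harder-Narasimhan filtration, with slopes $\lambda_1<\dots<\lambda_q$. Let $\Pi_l$ be the orthogonal projection onto $\mathcal F_l$, defined off an analytic subset. The Chern-Weil formula for saturated subsheaves \cite[Lemma 3.2]{Sim} gives $\int_B{\rm Tr}(\Pi_lK_k)\,\omega_B^m\geq\deg\mathcal F_l$, with equality for $l=1$. So the operator $A_k:=\lambda_1{\rm Id}+\sum_{l\geq2}(\lambda_l-\lambda_{l-1})\Pi_l$ satisfies
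\begin{equation}\label{eq_cw}
\int_B{\rm Tr}(A_kK_k)\,\omega_B^m\geq\sum_j(\mu_j^k)^2\int_B\omega_B^m.
\end{equation}

The adapted basis $s_j$ diagonalizes $A_k$, with eigenvalues $\mu_j^k=O(k)$. Hence
\[
{\rm Tr}\big(A_kT_k(c(\omega))\big)(y)=\frac1{n!}\int_{X_y}c(\omega)\,\HN_k(\omega)\,\omega^n.
\]
Divide \eqref{eq_cw} by $k^2N_k\int_B\omega_B^m$, and recall that $N_k\sim k^n\int_{X_y}\omega^n/n!$. By \eqref{eq_mz} and dominated convergence, we obtain
\[
\int_Xc(\omega)\,\HN(\omega)\,dv_\omega\geq\int_\real x^2\,d\eta^{HN}=\int_X\HN(\omega)^2\,dv_\omega.
\]
Expanding the square gives \eqref{eq_hn}.

By Theorem \ref{thm_main}, the right-hand side of \eqref{eq_hn} tends to zero along $\omega_j$. Each moment of $|c(\omega_j)-\HN(\omega_j)|$ is bounded in $j$, so H\"older's inequality gives convergence for all finite $p$.
\end{proof}

\section{Uniform bounds for degenerate forms}\label{sect_deg}

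The purpose of this section is to prove Theorem \ref{thm_deg}. We first turn the integral information \eqref{eq_conv} into a pointwise bound on the growth of the flow. Let $\phi$ denote the solution of \eqref{eq_flow} with $\lambda=0$ and $\psi=0$.

\begin{prop}\label{prop_growth}
For any $\delta>0$ there are $T\geq1$ and $\epsilon_0>0$ such that, for all $\epsilon<\epsilon_0$,
\[
(\eta_--\delta)T<\phi_T<(\eta_++\delta)T\qquad\text{on }X.
\]
\end{prop}

The proof uses the following inequality on a single fiber.

\begin{lem}\label{lem_path}
Let $(Y,\chi)$ be a compact K\"ahler manifold of dimension $n$, and write $\chi_u=\chi+\ddb u$. Let $\varphi_\tau$, $\tau\in[0,T]$, be a smooth path with $\chi_{\varphi_\tau}>0$. If $\rho$ is smooth, $\chi_\rho\geq0$ and $\rho\leq\varphi_T$, then
\[
\int_Y(\rho-\varphi_0)_+\,\chi_\rho^n\leq\int_0^T\int_Y(\dot\varphi_\tau)_+\,\chi_{\varphi_\tau}^n\,d\tau.
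\]
\end{lem}

\begin{proof}
We may assume that $Y$ is connected. Let $E$ be the Monge-Amp\`ere energy, whose differential at $u$ is $\chi_u^n$. It is nondecreasing and concave on bounded $\chi$-psh functions. Let $w$ be the largest $\chi$-psh function below $\min\{\varphi_0,\varphi_T\}$.

By Darvas \cite[Corollary 4.14]{Dar}, $E(\varphi_0)+E(\varphi_T)-2E(w)$ is the infimum of the lengths $\int\!\!\int|\dot\varphi|\,\chi_\varphi^n\,d\tau$ of smooth paths of K\"ahler potentials from $\varphi_0$ to $\varphi_T$. Adding the identity $E(\varphi_T)-E(\varphi_0)=\int\!\!\int\dot\varphi\,\chi_\varphi^n\,d\tau$, we get
\[
E(\varphi_T)-E(w)\leq\int_0^T\int_Y(\dot\varphi_\tau)_+\,\chi_{\varphi_\tau}^n\,d\tau.
\]
The function $w':=\max\{\rho,w\}$ is at most $\varphi_T$, and equals $\rho$ on the open set $\{\rho>w\}$. Hence
\[
E(\varphi_T)-E(w)\geq E(w')-E(w)\geq\int_Y(w'-w)\,\chi_{w'}^n=\int_Y(\rho-w)_+\,\chi_\rho^n.
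\]
Since $w\leq\varphi_0$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop_growth}]
Put $\varphi^\pm_\tau:=\phi_\tau-\eta_\pm\tau$ and
\[
r_\pm:=\frac1T\int_0^T\int_X(\dot\phi_\tau-\eta_\pm)_\pm\,dv_{\omega_{\phi_\tau}}\,d\tau.
\]
The inner integral is bounded and nonincreasing in $\tau$, and the function $(x-\eta_\pm)_\pm$ vanishes on $\supp\eta$. So \eqref{eq_conv} gives
\begin{equation}\label{eq_r}
\lim_{T\to\infty}\limsup_{\epsilon\to0}r_\pm=0.
\end{equation}
Below, $\theta>0$ is small, $T\geq2/\theta$, and the constants are independent of $\theta,T,\epsilon$. By \eqref{eq_est1}, $|\varphi^\pm_T|\leq C_0T$ for some $C_0$.

\emph{The upper bound.} On each fiber, the function $\rho:=(1-\theta)\varphi_T^+-\theta C_0T$ satisfies
\[
\varphi_T^+-2\theta C_0T\leq\rho\leq\varphi_T^+,\qquad\chi_\rho\geq\theta\chi.
\]
We apply Lemma \ref{lem_path} and integrate over $B$, obtaining
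\[
\theta^n\int_X(\varphi_T^+-2\theta C_0T)_+\,dv_{\omega_0}\leq r_+T.
\]
By the local maximum principle \cite[Theorem 9.20]{GT}, any smooth $u$ with $\Delta_hu\geq-C$ satisfies $\max u\leq C'(1+\|u_+\|_{L^1})$. In view of \eqref{eq_est1}, this gives
\begin{equation}\label{eq_up}
\max\varphi_T^+\leq2\theta C_0T+C+C\theta^{-n}r_+T.
\end{equation}

\emph{The lower bound.} Consider the continuous function $M(y):=\max_{X_y}(-\varphi_T^-)$ on $B$. Suppose that $M(y)\geq\theta T$. Take coordinates $z$ on $X_y$, centered at a point where the maximum is attained. By compactness they can be chosen on the unit ball, with bounds independent of the point.

By \eqref{eq_est1}, the fiberwise Laplacian of $\phi_T$ is bounded by $e^{CT}$, and by elliptic estimates so is its fiberwise gradient, after increasing $C$. So there is a constant $C_1\geq2$ such that
\[
\varphi_T^-\leq-\theta T+1\leq-\theta T/2\qquad\text{on the ball }|z|\leq r:=e^{-C_1T}.
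\]
Fix a cutoff $0\leq\zeta\leq1$, equal to $1$ for $|z|\leq1/4$ and supported in $|z|<1/2$, and put
\[
\rho:=\frac\theta{8C_1}\,\zeta\,\log(|z|^2+r^2).
\]
Then $-\theta T/4\leq\rho\leq0$. If $\theta$ is below a fixed constant, then $\chi_\rho\geq0$. By scaling, $\int_{|z|\leq r}\chi_\rho^n\geq\theta^n/C$. Lemma \ref{lem_path}, applied to the reversed path $\varphi^-_{T-\tau}$, gives
\[
\theta^{n+1}T/C\leq\int_0^T\int_{X_y}(\dot\phi_\tau-\eta_-)_-\,\omega_{\phi_\tau}^n\,d\tau.
\]
Integrating over $y$, we see that the set $\{M\geq\theta T\}$ has volume at most $C\theta^{-n-1}r_-$. The mean of $M$ over $B$ is thus at most $\theta T+C\theta^{-n-1}r_-T$.

We claim that $\tr_\gamma\ddb M\geq-C$ in the viscosity sense. Let a smooth function $w$ touch $M$ from above at $y$. Then $\varphi_T^-+\pi^*w$ has a local minimum at some $x\in X_y$, so $\omega_{\phi_T}\geq\omega_0-\pi^*\ddb w$ at $x$. By \eqref{eq_min},
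\[
F_\epsilon(\omega_{\phi_T})\geq F_\epsilon(\omega_0)-\tr_\gamma\ddb w\qquad\text{at }x,
\]
and the claim follows from \eqref{eq_est1}. For the Laplacian, viscosity subsolutions are distributional subsolutions. Green's formula on $B$ now gives
\begin{equation}\label{eq_low}
\max(-\varphi_T^-)=\max M\leq\theta T+C+C\theta^{-n-1}r_-T.
\end{equation}
In \eqref{eq_up} and \eqref{eq_low} we choose first $\theta$ small, then $T$ large, and then $\epsilon$ small, using \eqref{eq_r}. This proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_deg}]
Fix $0<\delta<1$, and take $T,\epsilon_0$ from Proposition \ref{prop_growth}. Put $t_\pm:=\eta_\pm\pm\delta$. Choose a constant $A\geq1$, independent of $\epsilon$, with $|\phi_\tau-t_\pm\tau|\leq A$ for $\tau\leq T$, and set $\lambda:=\delta/A$.

Run the flow \eqref{eq_flow} with this $\lambda$ and with $\psi=0$. Its speed decays like $e^{-\lambda\tau}$. So at some time independent of $\epsilon$, its value $u=u_\epsilon$ satisfies
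\begin{equation}\label{eq_res}
|F_\epsilon(\omega_u)-\lambda u|\leq\delta.
\end{equation}
By Theorem \ref{thm_flow}, $u$, $\Delta_hu$ and $\omega_u|_{T^VX}$ are bounded independently of $\epsilon$.

Let $\epsilon<\epsilon_0$, and let $(x,\tau)$ maximize $u-\phi_\tau+t_+\tau$ on $X\times[0,T]$. Since $\phi_T-t_+T<0=\phi_0$, we have $\tau>0$. Hence $\dot\phi_\tau\leq t_+$ and $\omega_u\leq\omega_{\phi_\tau}$ at $x$. By \eqref{eq_res} and the monotonicity of $F_\epsilon$, it follows that $\lambda u(x)\leq t_++\delta$. Also $\max u\leq u(x)+A$, so $\lambda u\leq t_++2\delta$ everywhere. The same argument at a minimum of $u-\phi_\tau+t_-\tau$ gives $\lambda u\geq t_--2\delta$. Using \eqref{eq_res} again,
\[
\eta_--4\delta\leq F_\epsilon(\omega_u)\leq\eta_++4\delta.
\]
Moreover,
\[
0\leq\big(c(\omega_u)-F_\epsilon(\omega_u)\big)\,\omega_u^n\wedge\omega_B^m=n\epsilon\,\omega_0\wedge\omega_u^{n-1}\wedge\omega_B^m\leq C\epsilon\,\omega_0^n\wedge\omega_B^m,
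\]
with $C$ independent of $\epsilon$. Therefore
\begin{equation}\label{eq_final}
c(\omega_u)\geq\eta_--4\delta,\qquad(c(\omega_u)-\eta_+-4\delta)\,dv_{\omega_u}\leq C\epsilon\,dv_{\omega_0}.
\end{equation}
Taking $\epsilon$ small and renaming $\delta$ proves b).

By elliptic $L^p$-estimates, the $u_\epsilon$ are bounded in every $W^{2,p}$. Along a sequence $\epsilon\to0$ they converge uniformly, and weakly in every $W^{2,p}$, to the potential of a degenerate form $\omega$. The powers $\omega_{u_\epsilon}^l$ converge weakly in every $L^p$ to $\omega^l$. This follows by induction on $l$ from the identity $\omega_u^{l+1}=\omega_0\wedge\omega_u^l+\ddb(u\,\omega_u^l)$, valid for $u\in\bigcap_pW^{2,p}$. The inequalities \eqref{eq_final}, written for the forms in \eqref{eq_c}, pass to the limit. So $\omega$ satisfies \eqref{eq_weak} with $a=\eta_--4\delta$ and $b=\eta_++4\delta$. This proves the existence statement in a).

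Conversely, let a degenerate form $\omega=\omega_u$ satisfy \eqref{eq_weak}. Mollify $u$ in finitely many fibered charts and patch with a partition of unity. The resulting smooth functions $u_j$ converge to $u$ in every $W^{2,p}$. The local mollifications converge in $C^1$, so the terms involving derivatives of the partition of unity tend uniformly to zero. Hence $\omega_{u_j}\geq-\theta_j\chi$ on the fibers, for some positive $\theta_j\to0$.

For large $j$, the forms $\omega'_j:=\omega_{(1-2\theta_j)u_j}$ belong to $\cK$, and their powers converge to those of $\omega$ in $L^1$. By \eqref{eq_c} and \eqref{eq_weak},
\[
\int_X\big((c(\omega'_j)-b)_++(c(\omega'_j)-a)_-\big)\,dv_{\omega'_j}\to0.
\]
Theorem \ref{thm_main} then shows that $\supp\eta\subset[a,b]$. This completes a).

Finally, let $[\alpha]=c_1(L)$, so that $\eta=\eta^{HN}$. By \eqref{eq_known1}, $\eta_+=\eta^{HN}_{\max}$. Applying \eqref{eq_known1} to the forms from b) gives $\eta_--\delta\leq\eta^{HN}_{\min}\leq\eta_-$ for every $\delta>0$. This proves c).
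\end{proof}

\section{Kodaira fibrations and the failure of the uniform bound}\label{sect_kod}

In this last section we prove Theorem \ref{thm_counter}. We use the following result of Taubes, see \cite{T1} and \cite[Theorem 2]{T2}.

\begin{thm}\label{thm_taubes}
Let $M$ be a closed oriented $4$-manifold with $b_2^+(M)\geq2$. Let $\beta$ be a symplectic form inducing the orientation, with canonical class $K_\beta$. Then $K_\beta$ is a Seiberg-Witten basic class of $M$, and every basic class $\kappa$ satisfies
\[
\Big|\int_M\kappa\,[\beta]\Big|\leq\int_MK_\beta\,[\beta].
\]
\end{thm}

For a complex surface $X$, let $\overline X$ be the underlying manifold with the opposite orientation. We identify line bundles and divisors with their cohomology classes.

\begin{lem}\label{lem_sympl}
Let $\pi:X\to B$ be a holomorphic submersion from a compact complex surface to a curve. Let $\omega$ be a closed relatively K\"ahler form, and let $t>\max c(\omega)$. Then $\beta:=\omega-t\omega_B$ is a symplectic form inducing the orientation of $\overline X$, and $K_\beta=K_X-2\pi^*K_B$.
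\end{lem}

\begin{proof}
Split $TX=T^VX\oplus T^HX$ orthogonally for $\omega$. In this splitting $\beta=g\oplus(c(\omega)-t)\,\omega_B$, which is positive on $T^VX$ and negative on $T^HX$. So $\beta$ is compatible with the almost complex structure equal to $J$ on $T^VX$ and to $-J$ on $T^HX$. This structure reverses the orientation. Its canonical class is $K_{X/B}-\pi^*K_B=K_X-2\pi^*K_B$.
\end{proof}

We recall the surface of Atiyah \cite{At} and Kodaira \cite{Kod}. Let $\Sigma$ be an unramified double cover of a curve of genus $2$, and let $\sigma$ be its covering involution. Let $q:B\to\Sigma$ be the unramified cover, of degree $64$, defined by $\pi_1(\Sigma)\to H_1(\Sigma,\mathbb Z/2)$. The graphs $D_1,D_2\subset B\times\Sigma$ of $q$ and $\sigma\circ q$ are disjoint.

The class of $D_1+D_2$ is even. Indeed, its degrees on the two factors are even, and its mixed K\"unneth component is given by $q^*+q^*\sigma^*$ on $H^1(\Sigma,\mathbb Z)$, which vanishes modulo $2$. So there is a double cover
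\[
(\pi,p):X\to B\times\Sigma
\]
branched along $D_1+D_2$. Let $R=R_1+R_2$ be its ramification divisor. Near $R$ there are coordinates $(y,z)$ with $\pi=y$ and $p=y+z^2$. Hence both $\pi$ and $p$ are submersions.

Take a line bundle $A$ of degree $1$ on $\Sigma$ and a $\sigma$-invariant K\"ahler form $\omega_\Sigma\in c_1(A)$. Put
\[
L:=p^*A,\qquad\omega_B:=q^*\omega_\Sigma.
\]
The map $p$ is finite on the fibers of $\pi$, so $L$ is relatively ample. By construction,
\begin{equation}\label{eq_R}
p^*\omega_\Sigma|_R=\pi^*\omega_B|_R,\qquad K_X=\pi^*K_B+p^*K_\Sigma+R.
\end{equation}

\begin{prop}\label{prop_obs}
Every relatively K\"ahler form $\omega\in c_1(L)$ satisfies $\max c(\omega)\geq1$.
\end{prop}

\begin{proof}
The curves $R_1,R_2$ are disjoint, and $R_l^2=D_l^2/2=-128$. Hence $b_2^+(\overline X)=b_2^-(X)\geq2$.

Apply Lemma \ref{lem_sympl} to the second fibration $p$ and to any K\"ahler form on $X$. By Theorem \ref{thm_taubes}, $\kappa:=K_X-2p^*K_\Sigma$ is a basic class of $\overline X$.

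Now let $t>\max c(\omega)$ and $\beta:=\omega-t\omega_B$. Apply Lemma \ref{lem_sympl} to $\pi$. Theorem \ref{thm_taubes} gives
\[
\int_X\kappa\,[\beta]\leq\Big|\int_{\overline X}\kappa\,[\beta]\Big|\leq\int_{\overline X}K_\beta\,[\beta]=-\int_XK_\beta\,[\beta].
\]
By \eqref{eq_R}, $\kappa+K_\beta=2K_X-2p^*K_\Sigma-2\pi^*K_B=2R$. Therefore
\[
0\geq\int_R\beta=(1-t)\int_R\pi^*\omega_B,
\]
so $t\geq1$. Letting $t$ decrease to $\max c(\omega)$ proves the proposition.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_counter}]
For $0<s\leq1$, the form $\omega^s:=(1-s)\,p^*\omega_\Sigma+s\,\omega_0$ belongs to $\cK$. Since $(p^*\omega_\Sigma)^2=0$, we have $\int|c(\omega^s)|\,dv_{\omega^s}=O(s)$. By \eqref{eq_known2}, $\eta^{HN}$ is the Dirac mass at $0$. By \eqref{eq_min}, $c(\omega^s)\geq s\min c(\omega_0)$. Letting $s\to0$ in \eqref{eq_known1}, we conclude that $\eta^{HN}_{\min}=\eta^{HN}_{\max}=0$.

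For any $\omega\in\cK$, the $dv_\omega$-mean of $c(\omega)$ is zero, because $c_1(L)^2=0$. Hence $\min c(\omega)\leq0$. With Proposition \ref{prop_obs}, this gives
\[
\max|c(\omega)-t|\geq\max\{t,1-t\}=\max\{|t|,|1-t|\}.
\]

For the opposite inequality, it remains to show that $\limsup_{s\to0}\max c(\omega^s)\leq1$. At each point of $X$, a unit vector of $B$ has a lift $W$ with $p^*\omega_\Sigma(W,\bar W)\leq1$. Indeed, outside $R$ we can take $W\in\ker dp$, and on $R$ we can take $W$ tangent to $R$, by \eqref{eq_R}.

Fix $\delta>0$. By continuity and compactness, $X$ is covered by finitely many open sets, each carrying a bounded lift $W$ of a unit vector field with $p^*\omega_\Sigma(W,\bar W)\leq1+\delta$. By \eqref{eq_min}, $c(\omega^s)\leq1+\delta+C(\delta)s$. Letting $s\to0$ and then $\delta\to0$ finishes the proof of \eqref{eq_counter}.
\end{proof}

\begin{rem}
The smooth form $p^*\omega_\Sigma$ solves the Wess-Zumino-Witten equation exactly. It is semipositive, and it is positive along the fibers away from $R$. So degeneration along a single divisor already makes the difference between Theorems \ref{thm_counter} and \ref{thm_deg}.
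\end{rem}

\end{document}
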